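\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{state}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem*{defNo}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\BBC}{\mathbb{C}}
\newcommand{\BBK}{\mathbb{K}}
\newcommand{\BBZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\gothg}{\mathfrak{g}}
\newcommand{\vph}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\Ev}{\mathrm{Ev}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
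\newcommand{\ib}[3]{\{\!\{{#1},{#2}\}\!\}_{{#3}}}

\title[Brackets and deformations for Boussinesq symmetries]{All local Lie algebra structures and the versal deformation for symmetries of dispersionless Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B56, 37K10, 37K30, 53D45}
\keywords{Symmetries, compatible brackets, recursion operators, Frobenius manifolds, deformations of Lie algebras}

\begin{document}
\begin{abstract}
We find all local Lie brackets on the symmetries of the $3$-component dispersionless Boussinesq system. They form an infinite-dimensional space of compatible structures, which we classify up to isomorphism. We also show that the second adjoint cohomology of the symmetry algebra has dimension six, and we give an explicit versal deformation. The results extend to dispersionless Gelfand--Dickey systems with $n\geq2$ components.
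\end{abstract}
\maketitle

\subsection*{Introduction}
This note describes the deformations of the symmetry algebra $\gothg=\sym\cE$ of the dispersionless Boussinesq-type system
\begin{equation}\label{dB}
\cE=\bigl\{u_t=ww_x+v_x,\quad v_t=-uw_x-3u_xw,\quad w_t=u_x\bigr\}.
\end{equation}
Kiselev and van de Leur~\cite{KvdL} combined its Hamiltonian operators $\hat A_1,\hat A_2$ from~\cite{GN} with the zero-order Noether operator $A_0$ from~\cite{KKV} into the recursions $R_i=\hat A_iA_0^{-1}$. For $R$ in the span of $R_1$ and $R_2$, they solved the equation
\begin{equation}\label{Hom}
[R\vph_1,R\vph_2]=R\bigl([\vph_1,\vph_2]_R\bigr)
\end{equation}
in the form
\begin{equation}\label{Local}
[\vph_1,\vph_2]_R=\Ev_{R\vph_1}(\vph_2)-\Ev_{R\vph_2}(\vph_1)+\ib{\vph_1}{\vph_2}{R},
\end{equation}
where $\Ev_\vph$ is the evolutionary derivation and the last term is bi-differential. This gave a two-dimensional space of compatible Lie brackets on~$\gothg$.

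We call an operation $\gothg\times\gothg\to\gothg$ \emph{local} if it has the form~\eqref{Local} for some matrix differential operator~$R$ and some bi-differential term. Symmetries and coefficients of operators are taken over the ring~$\cO$ of complex polynomials in $x$, $t$, the jet variables, and $1/\det A_0$. Let $\circ$ be the product of sections obtained by identifying $\vph$ with
\[
\vph^v+\vph^uz+\vph^w(z^2+3w)\quad\text{modulo}\quad z^3+2wz+u.
\]
The operator $R_3=(R_2-1)(R_2-2)(R_2-3)R_1^{-1}$ turns out to be differential, of order two. Let $\cA$ be the noncommutative unital algebra generated by $R_1,R_2,R_3$. For system~\eqref{dB} we prove the following.
\begin{enumerate}
\item[(i)] Every $R\in\cA$ defines a Lie bracket~\eqref{Local} that solves~\eqref{Hom}, with
\begin{equation}\label{Closed}
\ib{\vph_1}{\vph_2}{R}=R_1\bigl(\vph_1\circ R\vph_2-\vph_2\circ R\vph_1\bigr).
\end{equation}
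All these brackets are compatible (Theorem~\ref{ThFamily}).
\item[(ii)] There are no other local brackets (Theorem~\ref{ThAll}). Those with $R$ of order at most~$N$ form a space of dimension $\lfloor(3N^2+6N+4)/4\rfloor=1,3,7,12,\dots$ The standard bracket and the family of~\cite{KvdL} span the case $N=1$.
\item[(iii)] The brackets of nonzero $R,S\in\cA$ are isomorphic if and only if a substitution $R_1\mapsto aR_1$, $R_2\mapsto R_2+f(R_1)$ takes $R$ to a scalar multiple of~$S$. Here $a\neq0$ and $f$ is a polynomial with $f(0)=0$ (Theorem~\ref{ThIso}).
\item[(iv)] With no locality assumption, $\dim H^2(\gothg,\gothg)=6$, and an explicit six-parameter family of Lie algebras is a versal deformation of~$\gothg$ (Theorem~\ref{ThH2}). The local brackets are all coboundaries, but a four-dimensional space of other compatible brackets injects into $H^2(\gothg,\gothg)$.
\end{enumerate}
We prove~(i) for the principal hierarchy of any Frobenius manifold, semisimple or not. We prove (ii)--(iv) for a class that contains the $n$-component dispersionless Gelfand--Dickey systems, where the numbers $6$ and $4$ become $n(n-1)$ and $(n-1)^2$.

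\begin{rem}
Linear compatible operators with involutive images are developed in~\cite{KvdL,KvdL2}. The closest later result known to us is due to Lorenzoni and Wang~\cite{LW}. They attach to any bi-flat F-manifold a pencil of first-order generalised Hamiltonian structures, and hence a pencil of Lie brackets on variational $1$-forms. First- and second-order recursion operators for diagonal systems go back to Teshukov and Sheftel, as does their use for producing higher symmetries; see the survey~\cite{Sheftel}. A noncommutative algebra of recursions for~\eqref{dB} appears in~\cite{KKV}.

On the algebraic side, brackets $PRP'-P'RP$ on an associative algebra are a standard source of compatible structures~\cite{CGM}. Our $\cA$ is a generalized Weyl algebra~\cite{Bavula,Hodges}. The automorphisms and the Hochschild (co)homology of such associative algebras were found in~\cite{BJ} and~\cite{FSS}. Statements (iii) and (iv) concern Lie algebras that are extensions of~$\cA$, and we prove them directly.
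\end{rem}

\subsection*{A torsion-free connection and compatible brackets}
Let $M$ be a simply connected domain with linear coordinates $q=(q^1,\dots,q^n)$ and coordinate vector fields~$e_\alpha$. We write $\dd_Z=\sum Z^\alpha\,\dd/\dd q^\alpha$; all derivations act componentwise. Let $X\circ Y=c(X,Y)$ be a commutative associative product on~$TM$ with a constant unit~$e$. Suppose that $(\dd_Zc)(X,Y)$ is symmetric in $X,Y,Z$; in particular, $\dd_ec=0$. Suppose also that $\mathrm{Lie}_E\,c=c$ for a vector field $E$ with $\dd_ZE=QZ$, where $Q$ is a constant matrix. These data form a homogeneous flat F-manifold~\cite{Manin}. Any Frobenius manifold~\cite{Dubrovin} is locally an example.

Let $C_X$ be the matrix of multiplication by~$X$. Put $C=C_{q_x}$ and $U=C_E$. The two assumptions give
\begin{equation}\label{Basic}
\Ev_\vph(C)=D_x(C_\vph),\qquad \dd_ZU=C_Z+[Q,C_Z].
\end{equation}
We work where $\det C\neq0$. In this section the functions may be smooth, holomorphic, or polynomial with $\det C$ inverted. Define
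\[
\delta=C^{-1}D_x,\qquad\theta=U\delta-Q.
\]
Every operator in $D_x$ is uniquely written as $\sum P_k\delta^k$ with matrix coefficients, and $P_0$ is its action on constant vectors. In particular, a right factor $\delta$ can be cancelled in operator identities.

Let $p$ be the minimal polynomial of~$-Q$. Since $\theta$ acts on constant vectors as~$-Q$, we have $p(\theta)=F\delta$ for a differential operator~$F$. By~\eqref{Basic},
\[
\delta\theta=C^{-1}\bigl((C+[Q,C])\delta+UC\delta^2-QC\delta\bigr)=(\theta+1)\delta.
\]
Cancelling $\delta$ on the right in the resulting expressions for $\theta F\delta$ and $\delta F\delta$, we obtain
\begin{equation}\label{GWA}
\delta\theta=(\theta+1)\delta,\quad \theta F=F(\theta+1),\quad F\delta=p(\theta),\quad \delta F=p(\theta+1).
\end{equation}
Let $\cA$ be the unital algebra generated by $\delta,\theta,F$.

We write generating sections as $\vph=CX$ and work with~$X$. Thus $[X,Y]$ means $C^{-1}\bigl(\Ev_{CX}(CY)-\Ev_{CY}(CX)\bigr)$, and an operator $R$ on the sections $X$ is identified with the operator $CRC^{-1}$ on the sections~$\vph$. Put
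\[
\nabla_X=\Ev_{CX}-C_XD_x=\Ev_\vph-C_\vph\,\delta.
\]
This has the form of Dubrovin's deformed connection~\cite{Dubrovin}, with the operator $\delta$ in place of the spectral parameter.

\begin{lemma}\label{LConn}
We have $[X,Y]=\nabla_XY-\nabla_YX$. Every element of $\cA$ commutes with every~$\nabla_X$.
\end{lemma}

\begin{proof}
The first identity in~\eqref{Basic} gives
\begin{equation}\label{Ev}
\Ev_{CX}(CY)=C\,\nabla_XY+D_x(q_x\circ X\circ Y).
\end{equation}
The last term is symmetric in $X$ and $Y$, which proves the first claim. Let $\vph=CX$, so that $C_\vph=C_XC$. Multiplication matrices commute, and~\eqref{Basic} yields
\begin{gather*}
[\Ev_\vph,\delta]=-C^{-1}D_x(C_\vph)\,\delta=[C_\vph\delta,\delta],\\
[\nabla_X,U]=\dd_\vph U-C_XD_x(U)=[Q,C_X]\,C,\qquad[\nabla_X,Q]=[Q,C_X]\,C\delta.
\end{gather*}
Hence $\nabla_X$ commutes with $\delta$ and~$\theta$. Then $[\nabla_X,F]\delta=[\nabla_X,p(\theta)]=0$, so it commutes with~$F$.
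\end{proof}

Let $V$ be the space of vector fields $h$ on $M$ such that $\dd_Zh=Z\circ\dd_eh$ for all~$Z$. It contains the fields that define the principal hierarchy~\cite{Dubrovin,LPR}. For $h\in V$ we have $\nabla_Xh=0$ and $\delta h=\dd_eh\in V$. The vector-valued $1$-form $Z\mapsto Z\circ h$ is closed, and its primitive $h'$ lies in $V$ and satisfies $\delta h'=h$. So $\delta V=V$. Since $V$ contains the constant vectors, induction on the order shows that
\begin{equation}\label{Dense}
\text{an operator $\textstyle\sum P_k\delta^k$ that vanishes on $V$ is zero.}
\end{equation}

Fix $\nu\in V$ and consider the system
\begin{equation}\label{Sys}
q_t=\nu\circ q_x.
\end{equation}
Its symmetries are the solutions of $\dd X/\dd t+[\nu,X]=0$. By Lemma~\ref{LConn} they form the space
\[
\gothg=\ker L,\qquad L=\dd/\dd t+\nabla_\nu=D_t-C_\nu D_x,
\]
and $\cA$ commutes with~$L$. The space $\gothg$ contains $V$ and the scaling symmetry $\xi=xe+t\nu$, which satisfies $\nabla_Y\xi=-Y$.

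\begin{example}\label{ExdB}
System~\eqref{dB} has the form~\eqref{Sys} with $q=(v+w^2,u,w)$ and $Q=\diag(1,\frac34,\frac12)$. The product is the one in the Introduction, and $\nu=z$. We check in Appendix~\ref{App} that $\det C=-\det A_0$ and
\[
R_1=\delta,\qquad R_2=4\theta+5,\qquad R_3=64F.
\]
\end{example}

\begin{theor}\label{ThFamily}
For every $R\in\cA$, the formula
\begin{equation}\label{BrR}
[X,Y]_R=\nabla_{RX}Y-\nabla_{RY}X=[RX,Y]+[X,RY]-R[X,Y]
\end{equation}
defines a Lie bracket on all sections and on~$\gothg$. It satisfies \eqref{Hom}, \eqref{Local} and~\eqref{Closed}, where $R_1\vph=D_x(C^{-1}\vph)$. The map $R\mapsto[\,,\,]_R|_\gothg$ is linear and injective, so these brackets form an infinite-dimensional space of compatible Lie algebra structures. For $P,P'\in\cA$ and $h,h'\in V$,
\begin{equation}\label{Table}
[P\xi+h,P'\xi+h']_R=(PRP'-P'RP)\,\xi+PRh'-P'Rh.
\end{equation}
\end{theor}

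\begin{proof}
Both the second equality in~\eqref{BrR} and equation~\eqref{Hom} follow from Lemma~\ref{LConn}. Together they say that $R$ has zero Nijenhuis torsion, which implies the Jacobi identity for $[\,,\,]_R$, see~\cite{KSM}. The last expression in~\eqref{BrR} shows that $\gothg$ is closed under this bracket.

Let $\vph_1=CX$ and $\vph_2=CY$. By~\eqref{Ev}, $C\nabla_{RX}Y=\Ev_{R\vph_1}(\vph_2)-R_1(\vph_2\circ R\vph_1)$, which gives \eqref{Local} and~\eqref{Closed}. Formula~\eqref{Table} follows from $\nabla_Y(P\xi+h)=-PY$. In particular $[\xi,h]_R=Rh$, so the bracket determines $R$ by~\eqref{Dense}.
\end{proof}

The leading coefficients of $R_1$ and $R_2$ are generically invertible. Hence equation~\eqref{Hom}, as an identity in arbitrary sections, determines their bi-differential terms uniquely. Formula~\eqref{Closed} is therefore a closed form of the brackets obtained by computer algebra in~\cite{KvdL}.

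\subsection*{Completeness of the family}
\begin{defNo}
System~\eqref{Sys} is \emph{admissible} if
\begin{itemize}
\item $M=\BBC^n$ with $n\geq2$, and $c$ and $\nu$ are polynomial;
\item $E=\sum d_\alpha q^\alpha e_\alpha$ with pairwise distinct $d_\alpha\in(0,1]$;
\item the characteristic polynomial of $C_\nu$ is irreducible over~$\BBC(q)$.
\end{itemize}
\end{defNo}

\begin{example}
System~\eqref{dB} is admissible, since its characteristic polynomial is $z^3+2wz+u$. More generally, let $\lambda=z^{n+1}+a_1z^{n-1}+\dots+a_n$. Multiplication modulo $\lambda'(z)$ defines the Frobenius manifold of type~$A_n$, with degrees $\frac2{n+1},\frac3{n+1},\dots,1$, see~\cite{Dubrovin}. The flat field $\nu=z$ gives the dispersionless Gelfand--Dickey system. Its characteristic polynomial is proportional to~$\lambda'$, which is monic and linear in~$a_{n-1}$, hence irreducible.
\end{example}

From now on the system is admissible. Sections and operators are taken over $\cO=\BBC[x,t,q,q_x,\dots][1/\det C]$, and $V$ consists of polynomial fields. We have $p(s)=\prod_\alpha(s+d_\alpha)$. The sets $\Sigma_\alpha=-d_\alpha+\BBZ_{\geq0}$ are disjoint; let $\Sigma$ be their union. For $k\geq0$ put $\cA_{-k}=\BBC[\theta]\delta^k$ and $\cA_k=\BBC[\theta]F^k$, and let $\cU=\sum_{k\leq0}\cA_k$.

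\begin{lemma}\label{LAlg}
(a) A section $X$ lies in $V$ if and only if $\dd X/\dd t=0$ and $\nabla_YX=0$ for all~$Y$. Hence $V$ is an $\cA$-module.

(b) The space $V$ has a basis $h_s$, $s\in\Sigma$, such that
\begin{equation}\label{Verma}
\delta h_s=h_{s-1},\qquad\theta h_s=sh_s,\qquad Fh_s=p(s+1)\,h_{s+1},
\end{equation}
where $h_s=0$ for $s\notin\Sigma$. The spans $V_\alpha$ of $\{h_s:s\in\Sigma_\alpha\}$ are simple faithful modules.

(c) The monomials $\theta^j\delta^k$ ($k\geq0$) and $\theta^jF^k$ ($k\geq1$) form a basis of~$\cA$. The elements of order at most $N$ form a space of dimension $\sum_{m=0}^N\bigl(m+1+\lfloor m/(n-1)\rfloor\bigr)$.

(d) The algebra $\cA$ has no zero divisors, its units are scalars, and any two nonzero elements have a nonzero common right multiple.
\end{lemma}

\begin{proof}
(a) Suppose that $\dd X/\dd t=0$ and $\Ev_\vph(X)=\vph\circ\delta X$ for all~$\vph$. The right-hand side contains no derivatives of~$\vph$, so $X$ does not depend on $q_x,q_{xx},\dots$ The choice $\vph=q_x$ gives $\dd X/\dd x=0$. Substituting $q_x=e$, where $\det C=1$, shows that $X$ is polynomial in~$q$. The choice $\vph=e$ gives $\delta X=\dd_eX$, so $X\in V$. The converse was noted above.

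(b) We have $p(s+1)\neq0$ on~$\Sigma$. Put $h_{-d_\alpha}=e_\alpha$ and $h_{s+1}=Fh_s/p(s+1)$. Then \eqref{Verma} follows from~\eqref{GWA}. These vectors span~$V$, because $\delta=\dd_e$ is locally nilpotent on $V$ and its kernel consists of the constant fields. Simplicity is clear from~\eqref{Verma}.

By~\eqref{GWA}, $\cA=\sum\cA_k$. Let $P\neq0$ have its top component in~$\cA_k$. Then~\eqref{Verma} shows that
\begin{equation}\label{Top}
Ph_s\in\BBC^\times h_{s+k}+\mathrm{span}\{h_{s+j}:j<k\}\quad\text{for all large }s\in\Sigma.
\end{equation}
This gives faithfulness.

(c) The leading terms of the listed monomials are $U^j\delta^{j+k}$ and $U^{j+nk}\delta^{j+(n-1)k}$, with pairwise distinct pairs of exponents. The powers of $U$ are linearly independent over $\BBC$ because $\dd_eU=1$. The basis and the count follow.

(d) The leading coefficients lie in the domain $\BBC[U]$, so the order is additive. The elements of order zero are scalars. This proves the first two claims. The dimension in~(c) is asymptotic to a positive multiple of~$N^2$. Hence, for given $P,P'\neq0$ and large~$N$, the map $(a,a')\mapsto Pa-P'a'$ on pairs of order at most $N$ has a nonzero kernel.
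\end{proof}

Let $\BBK$ be the splitting field of the characteristic polynomial of $C_\nu$ over the fraction field of~$\cO$. All our derivations extend uniquely to $\BBK$ and commute with the Galois group. This group permutes the $n$ distinct eigenvalues of $C_\nu$ transitively. In an eigenbasis of~$C_\nu$, the matrices $C_X$ with $X\in\BBK^n$ are exactly the diagonal matrices. Denote the $i$th eigenvalue of $C_X$ by $X^i=\omega^i(X)$. The rows $\omega^i$ form a basis of left eigenvectors of~$C_\nu$.

For any derivation~$d$, the diagonal entries of $d(C_X)$ in the eigenbasis are~$d(X^i)$, and commutators with $C_X$ have zero diagonal. So~\eqref{Basic} shows that the Riemann invariants $r^i=E^i$ satisfy $\dd_Zr^i=Z^i$. Introduce the derivations
\[
L_i=D_t-\nu^iD_x,\qquad\delta_i=(D_xr^i)^{-1}D_x,\qquad\nabla^i_X=\Ev_{CX}-X^iD_x
\]
of~$\BBK$, and the field $I_i=\ker L_i$. We have $L_ir^i=\nabla^i_Xr^i=0$ and $\delta_ir^i=1$. For $h\in V$, the commutators $[L_i,\nabla_h^i]$ and $[L_i,\delta_i]$ are multiples of $D_x$ that annihilate~$r^i$, so they vanish. Thus $I_i$ contains $r^i$ and is preserved by $\nabla^i_h$ and~$\delta_i$.

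\begin{lemma}\label{LKey}
Let $B=\sum_{k\leq N}b_k\delta^k$, where the $b_k$ are rows over~$\BBK$. If $B(V)\subseteq I_i$, then $B=0$.
\end{lemma}

\begin{proof}
Suppose $b_N\neq0$. The operator
\[
L_iB-BL=\sum_k\bigl(L_i(b_k)+b_k(C_\nu-\nu^i)C\delta\bigr)\delta^k
\]
vanishes on~$V$, so it is zero by~\eqref{Dense}. Its coefficient of $\delta^{N+1}$ shows that $b_N=f\omega^i$ with $f\in\BBK$. Its coefficient of~$\delta^N$, applied to the $i$th eigenvector, shows that $L_i(f)/f$ does not depend on~$B$. Hence the leading coefficients of any two such operators differ by a factor from~$I_i$.

Choose $B\neq0$ of the least possible order~$N$. Then every operator of order at most $N$ that maps $V$ to $I_i$ is an $I_i$-multiple of~$B$. The operator $B\theta-r^iB\delta$ is of this kind, because $\omega^iU=r^i\omega^i$. Therefore
\[
B\theta=r^iB\delta+\kappa B,\qquad\kappa\in I_i.
\]
If $B(V_\alpha)\neq0$, take the least $s\in\Sigma_\alpha$ with $Bh_s\neq0$. Applying the last identity to $h_s$ gives $\kappa=s$. This is possible for at most one~$\alpha$. Since $n\geq2$, the operator $B$ annihilates some~$V_\beta$.

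The Galois conjugates of $B$ also annihilate~$V_\beta$. Stack $n$ of them, with leading rows proportional to $\omega^1,\dots,\omega^n$. We obtain a square operator of order $N$ with invertible leading coefficient. Its kernel has dimension at most $nN$ over the field of $D_x$-constants. But the $h_s$, $s\in\Sigma_\beta$, are linearly independent over that field, because $\delta h_s=h_{s-1}$. This is a contradiction.
\end{proof}

\begin{lemma}\label{LInt}
If $a\in\cO^n$ and $a^i\in I_i$ for all~$i$, then $C_a\in\BBC[U]$.
\end{lemma}

\begin{proof}
The differential operator $X\mapsto\nabla^i_X(a^i)$ maps $V$ to~$I_i$, so it is zero by Lemma~\ref{LKey}. Thus $\Ev_\vph(a^i)=\vph^i\delta_ia^i$ for all~$\vph$. Taking $\vph=e$ and using $\dd_ec=0$, we get $(\dd_ea)^i=\delta_ia^i\in I_i$.

The derivation $\dd_e$ is locally nilpotent on~$\cO$. By induction on the least $m$ with $\dd_e^ma=0$, we may assume that $\delta_ia^i=f'(r^i)$ for one polynomial $f$ and all~$i$. Then $a^i-f(r^i)$ is annihilated by $D_x$, $D_t$ and all~$\Ev_\vph$, so it is a complex number. These numbers are Galois conjugate, hence equal.
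\end{proof}

\begin{state}\label{PSym}
A matrix differential operator $P$ with $P(V)\subseteq\gothg$ belongs to~$\cA$. Moreover, $\gothg=\cA\xi\oplus V$.
\end{state}

\begin{proof}
Assign degree $d_\alpha$ to $q^\alpha$ and its derivatives, degree $-d_\alpha$ to~$e_\alpha$, and degree $0$ to $x$ and~$t$. Then $C$ and $U$ have degree~$1$, $\delta$ has degree~$-1$, and $\theta$ has degree~$0$. Choose $l$ so large that $P'=P\delta^l$ has no homogeneous components of positive degree. Write $P'=\sum_{k\leq N}P_k\delta^k$. By~\eqref{Dense},
\[
0=[L,P']=\sum_k\bigl(D_t(P_k)-C_\nu D_x(P_k)-[C_\nu,P_k]\,C\delta\bigr)\delta^k.
\]
The coefficient of $\delta^{N+1}$ gives $P_N=C_a$ with $a=P_Ne\in\cO^n$. The diagonal part of the coefficient of $\delta^N$ gives $a^i\in I_i$. By Lemma~\ref{LInt}, $P_N=\sum f_jU^j$ with $f_j\in\BBC$, and the degree condition forces $j\leq N$. Subtracting $\sum f_j\theta^j\delta^{N-j}$ lowers the order of $P'$ and preserves both assumptions on it. By induction, $P\delta^l\in\cU$.

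To remove the factor~$\delta^l$, it suffices to show that an element of $\cA$ annihilating all $e_\alpha$ lies in~$\cA\delta$. By~\eqref{Verma}, each of its components annihilates all~$e_\alpha$. Components of negative degree lie in~$\cA\delta$. For a component $F^kg(\theta)$ we get $g(-d_\alpha)=0$ for all~$\alpha$. Then $p$ divides~$g$, and the component lies in $\cA p(\theta)\subseteq\cA\delta$. Thus $P\in\cA$.

Now let $X\in\gothg$. The differential operator $P\colon Y\mapsto-\nabla_YX$ takes $h\in V$ to $[X,h]\in\gothg$, so $P\in\cA$. The section $X-P\xi$ is annihilated by $L$ and all~$\nabla_Y$, and it lies in $V$ by Lemma~\ref{LAlg}(a). The sum is direct because $\nabla_Y(P\xi+h)=-PY$.
\end{proof}

\begin{theor}\label{ThAll}
For an admissible system, every local operation $\gothg\times\gothg\to\gothg$ is one of the brackets~\eqref{BrR} with $R\in\cA$. In particular, the Jacobi identity, equation~\eqref{Hom}, and mutual compatibility all follow from locality.
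\end{theor}

\begin{proof}
By~\eqref{Ev}, a local operation has the form $\nabla_{RX}Y-\nabla_{RY}X+B(X,Y)$ with $B$ bi-differential. On $V\times V$ it equals~$B$. Hence $B(h,\cdot)\in\cA$ for every $h\in V$, by Proposition~\ref{PSym}.

Suppose $B(X,Y)=\sum_{k\leq N}B_k(X)\,\delta^kY$ with $B_N\neq0$. For $h\in V$ the matrix $B_N(h)$ lies in~$\BBC[U]$, so it is the multiplication by $B_N(h)e$ and its $i$th eigenvalue lies in~$I_i$. Lemma~\ref{LKey}, applied to $X\mapsto\omega^i\bigl(B_N(X)e\bigr)$, shows that all these eigenvalues are zero. Thus $B_N$ vanishes on~$V$, contrary to~\eqref{Dense}. So $B=0$.

The value of the operation on $(\xi,h)$ is now~$Rh$. Therefore $R(V)\subseteq\gothg$, and $R\in\cA$.
\end{proof}

The dimensions in statement~(ii) are those of Lemma~\ref{LAlg}(c) with $n=3$.

\subsection*{Isomorphisms between the new Lie algebras}
Write $\gothg_R=(\gothg,[\,,\,]_R)$. By Proposition~\ref{PSym}, its structure is completely given by~\eqref{Table}. Isomorphisms below are arbitrary $\BBC$-linear ones, with no locality requirement.

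\begin{theor}\label{ThIso}
For $a\in\BBC^\times$ and a polynomial $f$ with $f(0)=0$, there is a unique automorphism $\sigma_{a,f}$ of $\cA$ such that $\delta\mapsto a\delta$ and $\theta\mapsto\theta+f(\delta)$. For nonzero $R,S\in\cA$, the Lie algebras $\gothg_R$ and $\gothg_S$ are isomorphic if and only if $S=\kappa\,\sigma_{a,f}(R)$ for some $a$, $f$ and $\kappa\in\BBC^\times$.
\end{theor}

\begin{proof}
We regard $\cA$ as a subalgebra of~$\End V$. Uniqueness of $\sigma_{a,f}$ follows from $F\delta=p(\theta)$.

\emph{Sufficiency.} Conjugation by $h_{j-d_\alpha}\mapsto a^{-j}h_{j-d_\alpha}$ sends $(\delta,\theta,F)$ to $(a\delta,\theta,a^{-1}F)$. Let $g$ be a polynomial with $g(0)=0$. Conjugation by $\exp g(\delta)$ fixes $\delta$ and sends $\theta$ to $\theta+\delta g'(\delta)$. It therefore sends $F\delta=p(\theta)$ into $(F+\cU)\delta$. Since $\delta V=V$, it sends $F$ into $F+\cU$. Thus every $\sigma=\sigma_{a,f}$ exists and has the form $P\mapsto TPT^{-1}$ with $T\in GL(V)$. By~\eqref{Table}, the map $P\xi+h\mapsto\kappa^{-1}\sigma(P)\xi+Th$ is an isomorphism $\gothg_R\to\gothg_{\kappa\sigma(R)}$.

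\emph{An isomorphism induces an automorphism of~$\cA$.} If $X=P\xi+h$ lies in an abelian ideal of~$\gothg_R$, then $(\ad X)^2|_V=(PR)^2=0$, so $P=0$. Hence $V$ is the largest abelian ideal. An isomorphism $\gothg_R\to\gothg_S$ therefore restricts to some $T\in GL(V)$. Comparing the adjoint actions on~$V$, we get $T(\cA R)T^{-1}=\cA S$. Call this set~$J$. It is a left ideal both in $\cA$ and in $T\cA T^{-1}$. By Lemma~\ref{LAlg}(b), $JV=V$.

Let $P'\in T\cA T^{-1}$. Then $P'S=PS$ for some $P\in\cA$. The operator $b=P'-P$ satisfies $bS=0$ and $bJ\subseteq J$. For nonzero $y\in J$, choose nonzero $z_1,z_2\in\cA$ with $yz_1=Sz_2$. Then $(by)z_1=0$ in the domain~$\cA$, so $by=0$. Thus $b$ vanishes on $JV=V$, and $P'\in\cA$. The same argument applies to~$T^{-1}$, so $\sigma(P)=TPT^{-1}$ is an automorphism of~$\cA$. Since $\cA\sigma(R)=\cA S$ and units are scalars, $S=\kappa\sigma(R)$.

\emph{The form of~$\sigma$.} By \eqref{Verma} and~\eqref{Top}, the elements of $\cA$ that act locally finitely on $V$ form~$\cU$, and the locally nilpotent ones form~$\cU\delta$. So $\sigma$ preserves both sets. Hence $\cU\sigma(\delta)=\cU\delta$, and $\sigma(\delta)=a\delta$ with $a\in\BBC^\times$. Now $\sigma(\theta)-\theta$ lies in $\cU$ and commutes with~$\delta$, so it equals $f(\delta)$ for a polynomial~$f$. The eigenvalues of $\sigma(\theta)$ on $V$ form the set $\Sigma+f(0)$, which must coincide with~$\Sigma$. Therefore $f(0)=0$.
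\end{proof}

\begin{cor}\label{CorIso}
The algebra $\gothg_R$ is isomorphic to $\gothg$ only when $R$ is a nonzero scalar. The algebras $\gothg_{g(\theta)}$, where $g$ runs over the monic polynomials, are pairwise non-isomorphic.
\end{cor}

\begin{proof}
Each $\sigma_{a,f}$ fixes the scalars and acts trivially on $\cU/\cU\delta=\BBC[\theta]$.
\end{proof}

\begin{example}
For system~\eqref{dB}, a nonzero bracket with $R=\lambda_0+\lambda_1R_1+\lambda_2R_2$ is isomorphic to exactly one of those given by
\[
1,\qquad R_1,\qquad 1+R_1,\qquad R_2+\kappa\quad(\kappa\in\BBC).
\]
So the finite deformations of~\cite{KvdL} do change the isomorphism class of~$\gothg$, but they have only one continuous modulus. The full family has arbitrarily many.
\end{example}

\begin{rem}
A problem posed in~\cite[Remark~2]{KvdL} asks for recursion operators that serve as classical $r$-matrices and lead to factorizations of~$\gothg$. For admissible systems the answer is negative in the class of differential operators over~$\cO$. Indeed, such a recursion $R$ lies in $\cA$ by Proposition~\ref{PSym}. The left-hand side of the Yang--Baxter equation
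\[
[RX,RY]-R\bigl([RX,Y]+[X,RY]\bigr)=-\kappa\,[X,Y]
\]
then equals $-R^2[X,Y]$. Taking $X=\xi$ and $Y\in V$ gives $R^2=\kappa$, so $R=\pm\sqrt\kappa$.
\end{rem}

\subsection*{Second cohomology and the versal deformation}
By~\eqref{BrR}, each local bracket is the coboundary of~$R$. Thus the deformations in Corollary~\ref{CorIso}, including those of~\cite{KvdL}, are infinitesimally trivial. We now drop locality and use the Chevalley--Eilenberg complex of all $\BBC$-multilinear skew-symmetric cochains. We identify $\gothg$ with $\cA\ltimes V$ and put $\Delta g(s)=g(s+1)-g(s)$.

We first recall the traces on~$\cA$ (cf.~\cite{FSS}). The space $[\cA,\cA]$ is spanned by the commutators with the generators $\theta,\delta,F$. By~\eqref{GWA}, it is the sum of all $\cA_k$ with $k\neq0$ and the subspace $\Delta\bigl(p\,\BBC[\theta]\bigr)$ of~$\cA_0$. The polynomial $\Delta(s^kp)$ has leading term $(n+k)s^{n+k-1}$. Hence $1,\theta,\dots,\theta^{n-2}$ is a basis of $\cA/[\cA,\cA]$. Let $\tau_0,\dots,\tau_{n-2}$ be the dual basis.

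Let $\pi_\alpha$ be the projection of $V$ onto~$V_\alpha$. Take parameters $\veps_\alpha$ and $\mu_{\alpha m}$ for $2\leq\alpha\leq n$ and $0\leq m\leq n-2$, and set $\veps_1=0$. Keep $\delta$ unchanged and put
\begin{gather*}
p_\veps(s)=\prod_\alpha(s+d_\alpha-\veps_\alpha),\qquad\theta_\veps=\theta+\sum_\alpha\veps_\alpha\pi_\alpha,\\
F_\veps h_s=p_\veps(s+1+\veps_\alpha)\,h_{s+1}\quad\text{for }s\in\Sigma_\alpha.
\end{gather*}
These operators satisfy~\eqref{GWA} with $p_\veps$ in place of~$p$. They generate an algebra $\cA^\veps\subseteq\End V$. The monomials of Lemma~\ref{LAlg}(c) are still a basis, as their action on $h_s$ for large $s$ shows. This identifies $\cA^\veps$ with $\cA$ as a vector space. The structure constants and the traces $\tau^\veps_m$ are polynomial in~$\veps$. The $\pi_\alpha$ commute with $\cA^\veps$ and with each other, so
\begin{equation}\label{Rep}
P\longmapsto P+\sum_{\alpha,m}\mu_{\alpha m}\,\tau_m^\veps(P)\,\pi_\alpha
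\end{equation}
is a representation of the Lie algebra $\cA^\veps$ on~$V$. Let $\gothg(\veps,\mu)$ be the corresponding semidirect product. Then $\gothg(0,0)=\gothg$.

\begin{theor}\label{ThH2}
For an admissible system, $\dim H^2(\gothg,\gothg)=n(n-1)$. The derivatives of the bracket of $\gothg(\veps,\mu)$ with respect to the parameters, taken at the origin, represent a basis of this space. Every formal deformation of $\gothg$ over $\BBC[[\hbar]]$ is equivalent to $\gothg\bigl(\veps(\hbar),\mu(\hbar)\bigr)$ for some series without constant terms.
\end{theor}

\begin{proof}
\emph{Step 1: reduction to first cohomology.} The operator $\ad\xi$ equals $0$ on $\cA$ and $1$ on~$V$. It acts semisimply on cochains and trivially on cohomology, so we may use $\xi$-invariant cochains. An invariant $2$-cochain is a pair of maps $\beta\colon\Lambda^2\cA\to\cA$ and $\rho\colon\cA\to\End V$. It is closed if and only if
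\[
\beta(P,P')=[P,\rho(P')]+[\rho(P),P']-\rho([P,P']).
\]
It is exact if and only if, in addition, $\rho(P)\equiv[P,T]$ modulo $\cA$ for some $T\in\End V$. Hence
\[
H^2(\gothg,\gothg)=H^1(\cA,\cN),\qquad\cN=(\End V)/\cA,
\]
where $\cA$ is regarded as a Lie algebra.

\emph{Step 2: normalization.} For a function $g$ on~$\Sigma$, let $g_{[k]}$ be the operator $h_{s-k}\mapsto g(s)h_s$. If $k>0$, we require $g(s)=0$ whenever $s-k\notin\Sigma$. These points are exactly the roots, all simple, of the polynomial $p(s)p(s-1)\cdots p(s-k+1)$ that represents~$F^k$. So for every~$k$, we have $g_{[k]}\in\cA$ if and only if $g$ is a polynomial. Also
\begin{equation}\label{Comm}
\bigl[f_{[-1]},g_{[k]}\bigr]=\bigl(f(s)g(s+1)-f(s-k)g(s)\bigr)_{[k-1]}.
\end{equation}
Let $\cN_k\subseteq\cN$ be the image of the operators~$g_{[k]}$. Thus $\cN_0$ is the space of functions on $\Sigma$ modulo polynomials. The map $\Delta\colon\cN_0\to\cN_0$ is onto. Its kernel $\cZ$ has the basis $\pi_2,\dots,\pi_n$, and $\cA$ acts trivially on~$\cZ$.

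The operator $\ad\theta$ multiplies the matrix entry $(s,s')$ by $s-s'$. Hence $\ad\theta-k$ vanishes on $\cN_k$ and is invertible on an invariant complement of~$\cN_k$. Let $\rho\colon\cA\to\cN$ be a cocycle. Subtracting a coboundary, we achieve $\rho(\theta)\in\cN_0$. For $P\in\cA_k$ we then have $(\ad\theta-k)\rho(P)=[P,\rho(\theta)]\in\cN_k$, so $\rho(P)\in\cN_k$. Since $[\delta,\cN_0]=\cN_{-1}$, subtracting a further coboundary gives
\begin{equation}\label{Norm}
\rho(\cA_k)\subseteq\cN_k\ \text{ for all }k,\qquad\rho(\delta)=0.
\end{equation}
If a coboundary $[\,\cdot\,,T]$ satisfies~\eqref{Norm}, then $T\in\cN_0$ and $\Delta T=0$. So $T\in\cZ$ and the coboundary is zero. Thus $H^1(\cA,\cN)$ is the space of cocycles satisfying~\eqref{Norm}.

\emph{Step 3: the restriction to $\cA_{-1}$.} Write $\rho(f_{[-1]})=\gamma(f)_{[-1]}$, where $\gamma\colon\BBC[s]\to\cN_0$. Apply $\rho$ to the identity $[f_{[-1]},g_{[0]}]=(f\Delta g)_{[-1]}$ with polynomial $f$ and~$g$. For $f=1$ we get $\gamma(\Delta g)=\Delta\rho(g_{[0]})$. For general $f$ we then get
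\[
\gamma(f\Delta g)=\gamma(f)\,\Delta g+f\,\gamma(\Delta g).
\]
Every polynomial has the form~$\Delta g$. So $\gamma$ is a derivation, and $\gamma(f)=f'\zeta$ with $\zeta=\gamma(s)\in\cN_0$.

Next apply $\rho$ to the identity $\bigl[s_{[-1]},(s^2)_{[-1]}\bigr]=\bigl[\delta,\tfrac13(s^3-s)_{[-1]}\bigr]$. By~\eqref{Comm}, modulo polynomials,
\[
(s^2+2s)\,\zeta(s+1)+(1-s^2)\,\zeta(s)\equiv\bigl(s^2+2s+\tfrac23\bigr)\zeta(s+1)+\bigl(\tfrac13-s^2\bigr)\zeta(s).
\]
This says that $\Delta\zeta=0$ in~$\cN_0$. So $\zeta\in\cZ$.

\emph{Step 4: cocycles with $\zeta=0$.} Such a cocycle vanishes on $\cA_{-1}$ and commutes with $\ad\cA_{-1}$. It vanishes on all $\cA_{-k-1}=[\delta,\cA_{-k}]$ with $k\geq1$, and it maps $\cA_0$ to~$\cZ$.

We show by induction that it vanishes on $\cA_k$ for $k\geq1$. Let $P\in\cA_k$ and $\rho(P)=g_{[k]}$. By~\eqref{Comm}, for every polynomial $f$ the function $f(s)g(s+1)-f(s-k)g(s)$ is a polynomial plus a function constant on each~$\Sigma_\alpha$. The case $f=1$ shows that the restrictions of $g$ to the $\Sigma_\alpha$ are polynomials, and that any two of them differ by some $as+b$. The case $f=s^2$ shows that $as^2+(2ks-k^2)(as+b)$ is constant, so $a=b=0$. Thus $g$ is a polynomial and $\rho(P)=0$.

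Therefore $\rho$ takes values in the trivial module~$\cZ$. So the cocycles with $\zeta=0$ are exactly the linear maps $\cA/[\cA,\cA]\to\cZ$. The $(n-1)^2$ maps $P\mapsto\tau_m(P)\pi_\alpha$ form a basis of them.

\emph{Step 5: the family.} These $(n-1)^2$ cocycles are the derivatives of~\eqref{Rep} with respect to~$\mu_{\alpha m}$. The derivative with respect to $\veps_\alpha$ satisfies~\eqref{Norm} and sends $\theta\delta$ to~$\pi_\alpha\delta$, so it has $\zeta=\pi_\alpha$. By Steps 3 and~4, all these derivatives form a basis of $H^2(\gothg,\gothg)$. Its dimension is $(n-1)^2+(n-1)=n(n-1)$.

Finally, suppose that a formal deformation agrees with $\gothg\bigl(\veps(\hbar),\mu(\hbar)\bigr)$ modulo~$\hbar^k$. The difference of their coefficients of $\hbar^k$ is a $2$-cocycle. Changing the parameters in order $\hbar^k$ makes it a coboundary, and a linear transformation $1+\hbar^kT$ removes it. Induction on $k$ proves the last assertion.
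\end{proof}

\begin{cor}
The formulas
\[
[P\xi+h,P'\xi+h']^\mu=\sum_{\alpha,m}\mu_{\alpha m}\,\pi_\alpha\bigl(\tau_m(P)h'-\tau_m(P')h\bigr)
\]
define an $(n-1)^2$-dimensional space of Lie brackets on~$\gothg$, compatible with each other and with the standard bracket. For $\mu\neq0$ the bracket $[\,,\,]^\mu$ has a nonzero class in $H^2(\gothg,\gothg)$, and it is not local.
\end{cor}

\begin{proof}
The bracket of $\gothg(0,\mu)$ is $[\,,\,]+[\,,\,]^\mu$, and it satisfies the Jacobi identity for all~$\mu$. The parts of this identity that are quadratic and linear in $\mu$ give the first claim. The second follows from Theorems \ref{ThH2} and~\ref{ThAll}, because local brackets are coboundaries.
\end{proof}

\begin{rem}
Theorem~\ref{ThFamily} holds with smooth coefficients, while Theorems \ref{ThAll}, \ref{ThIso} and~\ref{ThH2} are proved over the ring~$\cO$. We do not claim these three for smooth or nonlocal symmetries, where the module $V$ or the algebra of recursions is larger.
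\end{rem}

\appendix
\section{The operators $R_i$ in flat coordinates}\label{App}
We verify Example~\ref{ExdB}. Put $y=v+w^2$ and $q=(y,u,w)$. System~\eqref{dB} becomes
\[
y_t=-(uw)_x,\qquad u_t=y_x-ww_x,\qquad w_t=u_x.
\]
The coordinate fields $e_y,e_u,e_w$ correspond to $1$, $z$, $z^2+w$ modulo $z^3+2wz+u$. So $e=e_y$ and
\[
e_u\circ e_u=e_w-we_y,\quad e_u\circ e_w=-ue_y-we_u,\quad e_w\circ e_w=w^2e_y-ue_u.
\]
The system now reads $q_t=e_u\circ q_x$. Let $\eta$ be the $3\times3$ matrix with ones on the antidiagonal and zeros elsewhere. The structure constants, with the upper index lowered by~$\eta$, are the third derivatives of
\[
\tfrac12y^2w+\tfrac12yu^2-\tfrac14u^2w^2+\tfrac1{60}w^5.
\]
This function has degree $\frac52$ with respect to $E=ye_y+\frac34ue_u+\frac12we_w$. Both assumptions on $c$ follow. The multiplication matrices are
\begin{gather*}
C=\begin{pmatrix}y_x&-(uw)_x&w^2w_x-uu_x\\u_x&y_x-ww_x&-(uw)_x\\w_x&u_x&y_x\end{pmatrix},\\
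4U=\begin{pmatrix}4y&-5uw&2w^3-3u^2\\3u&4y-2w^2&-5uw\\2w&3u&4y\end{pmatrix}.
\end{gather*}
Under the change of variables, the row $y$ of a Noether operator is the row $v$ plus $2w$ times the row~$w$. The same rule holds for columns, with $2w$ acting on the right. The three operators displayed in~\cite{KvdL} become
\[
A_0=C\eta,\qquad\hat A_1=\eta D_x,\qquad\hat A_2=\bigl(4UD_x+C\diag(1,2,3)\bigr)\eta.
\]
Since $\diag(1,2,3)=5-4Q$, we obtain $R_1=C\delta C^{-1}$ and $R_2=C(4\theta+5)C^{-1}$. Further, $(4\theta+4)(4\theta+3)(4\theta+2)=64\,p(\theta)$, whence $R_3=64\,CFC^{-1}$.

The operator $F$ is explicit. The row $\alpha$ of $\theta+d_\alpha$ equals the row $\alpha$ of~$U\delta$. Moving $\delta$ to the right in~$p(\theta)$, we find that the row $\alpha$ of $F$ is the row $\alpha$ of $U\prod_{\beta\neq\alpha}(\theta+1+d_\beta)$.

\end{document}
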